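# Norm-preserving extensions in bounded cohomology and the space of non-extendable quasimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a normal subgroup of an arbitrary group $G$. We prove that every $G$-invariant class in $H^2_b(N)$ has a unique norm-preserving extension to $G$, and that $H^2_b(G)=H^2_b(N)^G\oplus_{\ell^1}H^2_b(G/N)$. Consequently, every epimorphism induces an injection on $H^3_b$. We use this to sharpen the five-term exact sequence of Kawasaki, Kimura, Maruyama, Matsushita and Mimura: the obstruction to extending an invariant quasimorphism is always given by a class in the ordinary cohomology $H^2(G/N)$. This gives formulas, valid for every pair $(G,N)$, for the space of non-extendable quasimorphisms, for the defects of all extensions, and for the optimal constant comparing scl with mixed scl.

## 1. Introduction

Throughout,
$$1\to N\xrightarrow{\,i\,}G\xrightarrow{\,p\,}\Gamma\to1$$
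is an extension of discrete groups, not necessarily countable. Coefficients are real unless displayed.

For a group $K$, let $Q(K)$ be the space of homogeneous quasimorphisms, $D$ the defect, and $c_K:H^2_b(K;V)\to H^2(K;V)$ the comparison map. Let $H^\bullet_{/b}$ be the cohomology of cochains modulo bounded cochains, so that $H^1_{/b}(K)=Q(K)$. The spaces of non-extendable quasimorphisms are
$$\mathcal V(G,N)=Q(N)^G/i^*Q(G),\qquad \mathcal W(G,N)=Q(N)^G/\big(H^1(N)^G+i^*Q(G)\big).$$

### 1.1. Previously known results

The main theorem of Kawasaki, Kimura, Maruyama, Matsushita and Mimura [1, Theorem 1.5] states that, for every isometric Banach $\Gamma$-module $V$, there is an exact sequence
$$0\to H^1_{/b}(\Gamma;V)\to H^1_{/b}(G;V)\to H^1_{/b}(N;V)^G\xrightarrow{\tau_{/b}}H^2_{/b}(\Gamma;V)\to H^2_{/b}(G;V).\tag{1.1}$$
It is compatible with the ordinary five-term sequence, whose transgression we denote by $\tau$.

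Put $U^2(K;V)=H^2(K;V)/\operatorname{Im}c_K$. There is a natural exact sequence
$$0\to U^2(K;V)\to H^2_{/b}(K;V)\to\ker\big(H^3_b(K;V)\to H^3(K;V)\big)\to0.\tag{1.2}$$
Its last term is rarely computable, and is already infinite-dimensional for a non-abelian free group and $V=\mathbb R$ [19]. The best previous results that I know of are the following.

* If $H^2_b(\Gamma)=H^3_b(\Gamma)=0$, then $\dim\mathcal V\le\dim H^2(\Gamma)$ and $\mathcal W\cong\operatorname{Im}p^*\cap\operatorname{Im}c_G$ [1, Theorems 1.9 and 1.10].
* One has $\mathcal V=0$ if $p$ virtually splits [5], or if $\Gamma$ is hyperbolic (Tao [6], who also proves relative versions). One also has $\mathcal V=0$ if $c_\Gamma$ is onto and $H^3_b(\Gamma)=0$ [4, Proposition 2.1]. In November 2026, this last criterion and a vanishing theorem of Blatz settled the case of the Torelli group [4].
* There is an exact sequence $0\to H^2_b(\Gamma)\to H^2_b(G)\to H^2_b(N)^G\to H^3_b(\Gamma)\to H^3_b(G)$ [8, 10]. Whether its last map is always injective is the first open case of Bouarich's "Lex" problem; see [9], [2, §1.3] and [11].
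* The lengths $\mathrm{scl}_G$ and $\mathrm{scl}_{G,N}$ are bi-Lipschitz equivalent on $[G,N]$ if and only if $\mathcal W=0$ [1, 3]. In that case they coincide if $\Gamma$ is solvable, and differ by a factor of at most $2$ if $\Gamma$ is amenable [1, Theorem 2.1].

### 1.2. New results

A *dual $\Gamma$-module* is the dual of an isometric Banach $\Gamma$-module. Examples include $\mathbb R$ and all unitary representations. We show that, for these coefficients, the contribution of third bounded cohomology to (1.1) can always be removed.

**Theorem A.** *Let $V$ be a dual $\Gamma$-module. There is a linear map*
$$\theta:H^1_{/b}(N;V)^G\longrightarrow H^2(\Gamma;V)$$
*that lifts $\tau_{/b}$ and extends $\tau$. It induces an exact sequence*
$$0\to H^1_{/b}(\Gamma;V)\to H^1_{/b}(G;V)\to H^1_{/b}(N;V)^G\to\frac{H^2(\Gamma;V)}{\operatorname{Im}c_\Gamma}\to\frac{H^2(G;V)}{\operatorname{Im}c_G}.$$
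*For $V=\mathbb R$ and $f\in Q(N)^G$, the defects of the extensions $F\in Q(G)$ of $f$ are exactly the numbers*
$$D(f)+2\|\beta\|,\qquad\text{where }\beta\in H^2_b(\Gamma)\text{ and }c_\Gamma\beta=\theta(f).\tag{1.3}$$

**Corollary B.** *For every pair $(G,N)$, with $p^*:H^2(\Gamma)\to H^2(G)$,*
$$\mathcal V(G,N)\cong\frac{(p^*)^{-1}(\operatorname{Im}c_G)}{\operatorname{Im}c_\Gamma},\qquad \mathcal W(G,N)\cong\frac{\operatorname{Im}p^*\cap\operatorname{Im}c_G}{p^*(\operatorname{Im}c_\Gamma)}.$$
*In particular:*

1. *One always has $\dim\mathcal V\le\dim H^2(\Gamma)$ and $\dim\mathcal W\le\dim H^2(G)$. Thus $\mathcal W(G,N)$ is finite-dimensional for every normal subgroup of a finitely presented group.*
2. *The map $c_\Gamma$ is onto if and only if $\mathcal V(G,N)=0$ for every extension with quotient $\Gamma$.*

Part 1 removes the bounded acyclicity hypothesis from the bounds in [1]. Part 2 removes the hypothesis $H^3_b(\Gamma)=0$ from the criterion in [4]. It also contains Tao's theorem on hyperbolic quotients, since $c_\Gamma$ is onto for hyperbolic groups [21].

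The main ingredient is the following theorem.

**Theorem C.**

1. *For every dual $\Gamma$-module $V$, the sequence*
$$0\to H^2_b(\Gamma;V)\xrightarrow{p^*}H^2_b(G;V)\xrightarrow{i^*}H^2_b(N;V)^G\to0$$
*is exact, and $i^*$ has a linear isometric section $E$. The map $p^*:H^3_b(\Gamma;V)\to H^3_b(G;V)$ is injective.*
2. *For $V=\mathbb R$, and all $\alpha\in H^2_b(N)^G$ and $\beta\in H^2_b(\Gamma)$,*
$$\|E\alpha+p^*\beta\|=\|\alpha\|+\|\beta\|.$$
*In particular, $E\alpha$ is the unique norm-preserving extension of $\alpha$.*

This settles the Lex problem in degree three, and shows that bounded $3$-acyclicity passes to quotients. The case $\alpha=0$ of the norm formula is due to Huber [17].

Finally, let $C(G,N)$ be the least $C\ge1$ such that $\mathrm{scl}_{G,N}\le C\,\mathrm{scl}_G$ on $[G,N]$, or $\infty$ if there is none. For $a\in H^2(G)$, put
$$\|a\|_\Gamma=\inf\{\|\beta\|:\beta\in H^2_b(\Gamma),\ p^*c_\Gamma\beta=a\}\in[0,\infty].$$

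**Theorem D.** *For every pair $(G,N)$,*
$$C(G,N)=1+2\sup\{\|p^*\theta(f)\|_\Gamma:\ f\in Q(N)^G,\ D(f)\le1\}.$$
*In particular:*

1. *If $p^*:H^2(\Gamma)\to H^2(G)$ is zero, then $\mathrm{scl}_{G,N}=\mathrm{scl}_G$ on $[G,N]$.*
2. *The same holds if $\mathcal W(G,N)=0$ and $c_\Gamma=0$. The latter condition holds when $\Gamma$ is amenable.*
3. *For the pinch map $\pi_1\Sigma_g\to\pi_1\Sigma_h$ of closed oriented surfaces, with $g>h\ge2$, one has $\mathcal W(G,N)=0$ but $C(G,N)=1+\frac{g-1}{h-1}$.*

Part 1 applies to every normal subgroup of a group with $H^2(G)=0$. Such groups include free groups, braid groups, knot groups [1, §2.1] and $\mathrm{Aut}(F_n)$ [20]. This answers affirmatively the questions in [1, §9.2] on the coincidence of the two stable lengths for $(B_n,[P_n,P_n])$ and $(\mathrm{Aut}(F_n),\mathrm{IA}_n)$. Part 3 answers negatively the question, also posed there, whether $\mathcal W=0$ always forces coincidence.

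Sequence (1.1) holds for all Banach modules, whereas Theorems A and C assume a dual module. Some restriction is necessary: Section 8 shows that both fail for $V=c_0$.

**Idea of the proof.** We represent $\alpha\in H^2_b(N)$ by an $N$-invariant cocycle on $G^3$ that is harmonic for a random walk on $N$ and has the least possible norm. We show that minimality forces a family of linear equations, and that these equations determine the cocycle. The cocycle therefore depends linearly and $G$-equivariantly on $\alpha$.

## 2. Conventions and standard facts

We use the following known facts.

* **(F1)** The sequence $0\to H^1(K)\to Q(K)\to H^2_b(K)\to H^2(K)$ is exact, and the quotient seminorm on $H^2_b(K)$ is a norm [15, 16].
* **(F2)** For $f\in Q(K)$, one has $D(f)=\sup_{a,b}|f([a,b])|$ and $D(f)\le2\|[\delta f]\|$ (Bavard [7]; see [15, Lemmas 2.24 and 2.58]).
* **(F3)** For $x\in[G,N]$, one has $2\,\mathrm{scl}_{G,N}(x)=\sup\{f(x):f\in Q(N)^G,\ D(f)\le1\}$ [5]. For $N=G$ this is Bavard duality.
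* **(F4)** Alternation of homogeneous cochains is a norm non-increasing chain map inducing the identity on bounded cohomology [16].

In Sections 2–5, cochains are homogeneous unless stated otherwise. Thus a $q$-cochain is a function of $q+1$ points, and $\delta$ is the simplicial coboundary.

Every $2$-cocycle $\omega$ on a set satisfies the prism identity
$$\begin{gathered}\omega(x_0',x_1',x_2')-\omega(x_0,x_1,x_2)=h_{12}-h_{02}+h_{01},\\ h_{jk}=\omega(x_j,x_j',x_k')-\omega(x_j,x_k,x_k').\end{gathered}\tag{2.1}$$
To check it, write $\omega=\delta b$ with $b(x,y)=\omega(*,x,y)$ for a base point $*$.

For a Banach $\Gamma$-module $V$, let $A^q(V)$ be the space of bounded functions $G^{q+1}\to V$ that are invariant under diagonal left multiplication by $N$. Write $A^q=A^q(\mathbb R)$. The group $G$ acts by $(g\phi)(y)=g\,\phi(g^{-1}y)$, and $A^\bullet(V)^G$ computes $H^\bullet_b(G;V)$. Restriction to $N$ gives the standard $G$-equivariant isomorphism
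$$H^q(A^\bullet(V))\cong H^q_b(N;V).\tag{2.2}$$
Its inverse is pullback along any left $N$-equivariant retraction $r:G\to N$. In degree two, this follows from (2.1) with $x_j'=r(x_j)$. Equivariance follows from (2.1) with $x_j=g^{-1}n_j$ and $x_j'=g^{-1}n_jg$.

Finally, a bounded invariant $1$-cochain with trivial coefficients satisfies
$$\|b\|_\infty\le\|\delta b\|_\infty,\tag{2.3}$$
because $\delta b(x,x)=2b(x)-b(x^2)$ in inhomogeneous notation.

## 3. Harmonic cocycles and the key inequality

In this section, groups are countable. Call a probability measure on a group *admissible* if it is symmetric and has full support. Fix a limit $\operatorname{Lim}$ along a free ultrafilter on $\mathbb N$.

Let $\mu$ be admissible on $N$, and put $\mu_k=\frac1k\sum_{j=1}^k\mu^{*j}$. For bounded $\phi:G^{q+1}\to\mathbb R$, define
$$R_\mu\phi(y)=\operatorname{Lim}_k\mathbb E\,\phi(y_0w_0,\dots,y_qw_q),\qquad L_\mu\phi(y)=\operatorname{Lim}_k\mathbb E\,\phi(w_0y_0,\dots,w_qy_q),$$
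where the $w_j$ are independent with law $\mu_k$. Both operators are linear, do not increase norms, commute with $\delta$, and preserve alternation. The operator $R_\mu$ also commutes with left translations.

Call $\phi$ *$\mu$-harmonic* if, in each variable separately,
$$\sum_w\mu(w)\phi(\dots,y_jw,\dots)=\phi(\dots,y_j,\dots).$$
Since $\|\mu*\mu_k-\mu_k\|_1\le2/k$, the operator $R_\mu$ is a projection onto the bounded $\mu$-harmonic functions. These definitions apply in particular when $G=N$.

The next two lemmas are known, and we include proofs for completeness. The first is the Liouville theorem for bi-harmonic functions of Willis [14] and Kaimanovich [13]; the martingale argument goes back to Raugi. The second is the harmonic form of Burger and Monod's description of $H^2_b$ [12].

**Lemma 3.1.** *A bounded, $N$-invariant, $\mu$-harmonic function $b:N^2\to\mathbb R$ is constant.*

*Proof.* Put $u(x)=b(e,x)$. Harmonicity, invariance and symmetry give
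$$u(x)=\sum_w\mu(w)u(xw)=\sum_w\mu(w)u(wx).$$
Let $w_1,w_2,\dots$ be independent with law $\mu$. Then $M_k=u(w_1\cdots w_k)$, with $M_0=u(e)$, is a bounded martingale. Hence the numbers $a_k=\mathbb E(M_k-M_{k-1})^2$ are summable. For $k\ge1$,
$$\mathbb E[M_{k+1}-M_k\mid w_2,\dots,w_{k+1}]=u(w_2\cdots w_{k+1})-u(w_2\cdots w_k),$$
and the right side has the law of $M_k-M_{k-1}$. Jensen's inequality gives $a_{k+1}\ge a_k$. Therefore $a_1=0$, and full support implies that $u$ is constant. ∎

**Lemma 3.2.** *Each $\alpha\in H^2_b(N)$ has a unique alternating $\mu$-harmonic representative. It equals $R_\mu\omega$ for every alternating representative $\omega$. Its supremum is $\|\alpha\|$ and its infimum is $-\|\alpha\|$.*

*Proof.* Put $x_j'=x_jw_j$ in (2.1) and average. This gives $R_\mu\omega-\omega=\delta h$, where
$$h(x,y)=\operatorname{Lim}_k\mathbb E\,[\omega(x,xw_0,yw_1)-\omega(x,y,yw_1)]$$
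is bounded and invariant. So $R_\mu\omega$ represents $\alpha$.

Two alternating representatives differ by $\delta b$, with $b$ bounded, invariant and alternating. By Lemma 3.1, $R_\mu b$ is constant, hence zero. Thus $R_\mu\omega$ does not depend on $\omega$, which proves uniqueness. Its norm is at most that of every alternating representative, so it equals $\|\alpha\|$ by (F4). Its range is symmetric about $0$ because it is alternating. ∎

The following inequality is the key new step. The *box* of $y=(y_0,y_1,y_2)\in G^3$ is the set $\Box_y=Ny_0\times Ny_1\times Ny_2$.

**Lemma 3.3.** *Let $\omega\in A^2$ be an alternating cocycle, and let $\alpha=[\omega|_N]\in H^2_b(N)$. For every admissible $\lambda$ on $N$ and every $y\in G^3$,*
$$\inf_{\Box_y}\omega\le L_\lambda\omega(y)-\|\alpha\|,\qquad L_\lambda\omega(y)+\|\alpha\|\le\sup_{\Box_y}\omega.\tag{3.1}$$
*Consequently,*
$$\|\alpha\|+\|L_\lambda\omega\|_\infty\le\|\omega\|_\infty.\tag{3.2}$$

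*Proof.* Define $\omega_y(n_0,n_1,n_2)=\omega(n_0y_0,n_1y_1,n_2y_2)$ on $N^3$. Apply (2.1) with $x_j=n_j$ and $x_j'=n_jy_j$. It expresses $\omega_y-\omega|_N$ as a signed sum of three bounded $N$-invariant functions, each depending on only two of the variables $n_0,n_1,n_2$.

By Lemma 3.1, $R_\lambda$ sends each of these three functions to a constant. Hence
$$R_\lambda\omega_y=R_\lambda(\omega|_N)+\kappa$$
for some constant $\kappa$. The alternating function $R_\lambda(\omega|_N)$ vanishes at $(e,e,e)$, so
$$\kappa=R_\lambda\omega_y(e,e,e)=L_\lambda\omega(y).$$
By Lemma 3.2, $R_\lambda\omega_y$ has supremum $\kappa+\|\alpha\|$ and infimum $\kappa-\|\alpha\|$. All its values are limits of averages of values of $\omega$ on $\Box_y$. This proves (3.1), and (3.2) follows. ∎

## 4. An equivariant extension operator

**Proposition 4.1.** *For every pair $(G,N)$, there is a linear $G$-equivariant map $\mathcal E:H^2_b(N)\to A^2$ such that $\mathcal E\alpha$ is a cocycle, $[(\mathcal E\alpha)|_N]=\alpha$, and $\|\mathcal E\alpha\|_\infty=\|\alpha\|$.*

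*Proof when $G$ is countable.* Fix an admissible $\mu$ on $N$. Let $\mathcal H$ be the vector space of alternating $\mu$-harmonic cocycles $\omega\in A^2$ such that
$$L_\lambda\omega=0\quad\text{for every admissible }\lambda\text{ on }N.$$
This space is $G$-invariant, because left translations preserve harmonicity and $L_\lambda(g\omega)=g(L_{g^{-1}\lambda g}\,\omega)$. We show that the equivariant linear map
$$\mathcal H\to H^2_b(N),\qquad\omega\mapsto[\omega|_N],$$
is an isometric bijection. Its inverse is then the required $\mathcal E$.

*Existence.* Let $\omega_0$ be the representative of $\alpha$ given by Lemma 3.2, and put $\omega=R_\mu(r^*\omega_0)$. This is an alternating $\mu$-harmonic cocycle in $A^2$. It restricts to $\omega_0$ and has norm $\|\alpha\|$. By (3.2), $L_\lambda\omega=0$ for every admissible $\lambda$. So $\omega\in\mathcal H$.

*Uniqueness.* Suppose that $\omega\in\mathcal H$ and $[\omega|_N]=0$. By (2.2), $\omega=\delta b$ for some $b\in A^1$. After alternating and applying $R_\mu$, we may assume that $b$ is alternating and $\mu$-harmonic.

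For $g\in G$, the function $(n,n')\mapsto b(gn,gn')$ on $N^2$ is alternating and $\mu$-harmonic. It is $N$-invariant because $N$ is normal. By Lemma 3.1 it vanishes. Thus
$$b(y,y')=0\quad\text{whenever }Ny=Ny'.\tag{4.1}$$

Now fix $g\in G$ and take $\lambda=g\mu g^{-1}$. Let $w_0,w_1$ be independent with law $\mu_k$. For every $y\in G$, $N$-invariance gives
$$b(gw_0g^{-1}y,\ gw_1)=b(y,\ gw_0^{-1}w_1).$$
The law of $w_0^{-1}w_1$ is a convex combination of convolution powers of $\mu$. By harmonicity, the right side has expectation $b(y,g)$. Hence
$$L_\lambda b(y,g)=b(y,g)\quad\text{for all }y\in G.$$
If $Ny=Ny'$, then (4.1) gives $L_\lambda b(y,y')=0$. Therefore
$$0=L_\lambda\omega(y,y',g)=L_\lambda b(y',g)-L_\lambda b(y,g)+L_\lambda b(y,y')=b(y',g)-b(y,g).$$
Since $g$ was arbitrary and $b$ is alternating, $b$ depends only on the cosets of its two arguments. So $\omega=\delta b$ is constant on every box. It follows that $\omega=L_\mu\omega=0$. ∎

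To treat arbitrary $G$, choose an ultrafilter $\mathcal U$ on the set of countable subgroups $K\le G$ that contains $\{K:g\in K\}$ for every $g\in G$. Pointwise $\mathcal U$-limits of uniformly bounded cochains on these subgroups are then well defined.

**Lemma 4.2.** *Let $M\le G$ and $\alpha\in H^2_b(M)$. If uniformly bounded cocycles $\omega_K$ represent $\alpha|_{M\cap K}$, then $\lim_{\mathcal U}\omega_K$ represents $\alpha$. Moreover, $\|\alpha\|=\|\alpha|_{M\cap K}\|$ for all countable $K$ containing a suitable countable subgroup.*

*Proof.* Fix a representative $\omega$ of $\alpha$, and write $\omega_K-\omega|_{M\cap K}=\delta b_K$. By (2.3), the $b_K$ are uniformly bounded. Thus $\lim_{\mathcal U}\omega_K-\omega$ is the coboundary of the bounded invariant cochain $\lim_{\mathcal U}b_K$.

Choosing each $\omega_K$ of minimal norm gives $\|\alpha\|=\sup_K\|\alpha|_{M\cap K}\|$. These norms increase with $K$, and countably many countable subgroups generate a countable subgroup. This proves the last assertion. ∎

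*Proof of Proposition 4.1 in general.* Let $\mathcal E_K$ be the operator for the countable pair $(K,N\cap K)$, and set
$$\mathcal E\alpha=\lim_{\mathcal U}\mathcal E_K(\alpha|_{N\cap K}).$$
Each instance of linearity, $N$-invariance, $G$-equivariance or the cocycle identity involves finitely many group elements, so it passes to the limit. The bound $\|\mathcal E\alpha\|_\infty\le\|\alpha\|$ also passes to the limit. By Lemma 4.2, $(\mathcal E\alpha)|_N$ represents $\alpha$, which forces equality of the norms. ∎

The key inequality also shows that Bavard's inequality in (F2) is always an equality. Rolli [18] proved this for split quasimorphisms.

**Proposition 4.3.** *For every group $K$ and every $f\in Q(K)$, one has $D(f)=2\|[\delta f]\|$.*

*Proof.* Put $\alpha=[\delta f]$. By (F2) and Lemma 4.2, it suffices to prove $2\|\alpha\|\le D(f)$ for countable $K$. The cocycle
$$\omega(x_0,x_1,x_2)=f(x_1^{-1}x_2)-f(x_0^{-1}x_2)+f(x_0^{-1}x_1)$$
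is alternating, represents $\alpha$, and has norm $D(f)$. Homogeneity and conjugation invariance give $f(xy^{-1})=-f(x^{-1}y)$. Hence
$$\omega(x_0^{-1},x_1^{-1},x_2^{-1})=-\omega(x_0,x_1,x_2).$$
For admissible $\mu$ on $K$, symmetry then gives
$$L_\mu\omega(y_0,y_1,y_2)=-R_\mu\omega(y_0^{-1},y_1^{-1},y_2^{-1}).$$
Thus $\|L_\mu\omega\|_\infty=\|\alpha\|$ by Lemma 3.2. Inequality (3.2), with $G=N=K$, now reads $2\|\alpha\|\le D(f)$. ∎

## 5. Proof of Theorem C

**The section.** Write $V=X^*$. Let $\alpha\in H^2_b(N;V)^G$ have representative $\omega$. For $x\in X$, put $\alpha_x=[\langle\omega,x\rangle]\in H^2_b(N)$. The map $x\mapsto\alpha_x$ is linear, has norm at most $\|\alpha\|$, and does not depend on $\omega$. It is $G$-equivariant because $\alpha$ is invariant.

Define $\widehat\omega:G^3\to V$ by
$$\langle\widehat\omega(y),x\rangle=(\mathcal E\alpha_x)(y).$$
By Proposition 4.1, this is a $G$-equivariant cocycle of norm at most $\|\alpha\|$, depending linearly on $\alpha$.

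For each $x$, we have $\langle\widehat\omega|_N-\omega,x\rangle=\delta b_x$ for a bounded invariant cochain $b_x$. By (2.3), $b_x$ is unique, hence linear in $x$, and $\|b_x\|_\infty\le2\|\omega\|_\infty\|x\|$. The $b_x$ therefore define a bounded $V$-valued primitive of $\widehat\omega|_N-\omega$. So $E\alpha=[\widehat\omega]$ is a linear section of $i^*$. It is isometric because neither $E$ nor $i^*$ increases norms.

**Exactness and degree three.** Let $B^q\subset A^q(V)$ consist of the functions pulled back from $\Gamma^{q+1}$, and put $T^q=A^q(V)/B^q$. Note that $T^0=0$.

Choose a set-theoretic section $s:\Gamma\to G$. The formula
$$(P\phi)(g_0,\dots,g_q)=\phi\big(g_0,\ g_0\,s(p(g_0^{-1}g_1)),\ \dots,\ g_0\,s(p(g_0^{-1}g_q))\big)$$
defines a $G$-equivariant projection $A^q(V)\to B^q$. Hence $0\to B^G\to A(V)^G\to T^G\to0$ is an exact sequence of complexes. It gives an exact sequence
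$$H^1(T^G)\to H^2_b(\Gamma;V)\to H^2_b(G;V)\to H^2(T^G)\to H^3_b(\Gamma;V)\to H^3_b(G;V).\tag{5.1}$$

The complex $B^\bullet$ is acyclic in positive degrees, by coning to a point. By (2.2), $H^q(T)\cong H^q_b(N;V)$ for $q\ge1$. Since $N$ acts trivially on $V$, we have $H^1_b(N;V)=0$. Together with $T^0=0$, this shows that $\delta:T^1\to T^2$ is injective.

It follows that $H^1(T^G)=0$. It also follows that any primitive of an invariant element of $T^2$ is invariant. So the natural map
$$H^2(T^G)\to H^2(T)^G=H^2_b(N;V)^G$$
is injective. Its composite with $H^2_b(G;V)\to H^2(T^G)$ is $i^*$, which we have shown to be onto. Thus the natural map is an isomorphism, and $H^2_b(G;V)\to H^2(T^G)$ is onto. Part 1 now follows from (5.1).

**The norm formula.** We prove that if $\eta\in H^2_b(G)$ satisfies $\|\eta\|=\|i^*\eta\|$, then
$$\|\eta+p^*\beta\|=\|\eta\|+\|\beta\|\quad\text{for all }\beta\in H^2_b(\Gamma).$$
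By Lemma 4.2, applied in $G$ and in $\Gamma$, there is a countable $K\le G$ such that restriction to $1\to N\cap K\to K\to p(K)\to1$ preserves the norms of $\eta$, $i^*\eta$, $\beta$ and $\eta+p^*\beta$. So we may assume that $G$ is countable.

Take an admissible measure $\nu$ on $G$. Let $\omega$ be the alternating $\nu$-harmonic representative of $\eta$, and let $z$ be the alternating $p_*\nu$-harmonic representative of $\beta$. Then $\omega+p^*z$ is alternating and $\nu$-harmonic. By Lemma 3.2, all three cocycles realize the norms of their classes.

Since $\|\omega\|_\infty=\|i^*\eta\|$, inequality (3.1) shows that $\omega$ has supremum $\|\eta\|$ and infimum $-\|\eta\|$ on every box. The function $p^*z$ is constant on each box. Therefore
$$\|\eta+p^*\beta\|=\|\omega+p^*z\|_\infty=\|\eta\|+\|z\|_\infty=\|\eta\|+\|\beta\|.$$
Apply this to $\eta=E\alpha$. Uniqueness of the norm-preserving extension follows from part 1 and (F1). ∎

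## 6. Proofs of Theorem A and Corollary B

From now on, cochains are inhomogeneous. We recall three descriptions from [1, §6].

* The space $H^1_{/b}(N;V)^G$ is identified with the space $Q(N;V)^G$ of homogeneous quasimorphisms $f:N\to V$ satisfying $f(gng^{-1})=gf(n)$.
* To compute $\tau_{/b}(f)$, extend $f$ to any $F:G\to V$ for which $\delta F$ is bounded on $N\times G$ and on $G\times N$. For a set-theoretic section $s$ of $p$, the cochain $\delta F-p^*s^*\delta F$ is then bounded, and $\tau_{/b}(f)=[s^*\delta F]$.
* If $f$ is a homomorphism, then $\tau(f)=[z]$, where $F|_N=f$ and $\delta F=p^*z$.

**Lemma 6.1.** *Let $f\in Q(N;V)^G$ and $\eta\in H^2_b(G;V)$ satisfy $i^*\eta=[\delta f]$. There are a function $F:G\to V$, a bounded cocycle $\omega$ representing $\eta$, and an ordinary cocycle $z$ on $\Gamma$ such that*
$$F|_N=f,\qquad\delta F=\omega+p^*z.\tag{6.1}$$
*The class $t(f,\eta)=[z]\in H^2(\Gamma;V)$ depends only on $(f,\eta)$.*

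*Proof.* After adding a bounded coboundary, we may assume $\omega|_N=\delta f$. In particular $\omega(e,e)=0$, so $\omega$ is normalized. Form the group $\widetilde G=V\times G$ with multiplication
$$(v,g)(w,h)=(v+gw-\omega(g,h),\ gh).$$
The map $\sigma(n)=(f(n),n)$ is a homomorphism $N\to\widetilde G$.

We claim that its image is normal. For $\tilde g=(v,g)$, write $\tilde g\,\sigma(g^{-1}ng)\,\tilde g^{-1}=(f'(n),n)$. This is also a homomorphism in $n$, so $f'-f$ is a homomorphism $N\to V$. Equivariance of $f$ gives
$$f'(n)-f(n)=\omega(n,g)-\omega(g,g^{-1}ng),$$
which is bounded. Hence $f'=f$, proving the claim.

Thus $\widetilde G/\sigma(N)$ is an extension of $\Gamma$ by $V$. Choose a set-theoretic section $\varsigma$ of it with $\varsigma(e)=e$. Put $z(\gamma,\gamma')=\varsigma(\gamma)\varsigma(\gamma')\varsigma(\gamma\gamma')^{-1}\in V$. Define $F(g)$ by requiring that $(F(g),g)$ map to $\varsigma(p(g))$. Then $F|_N=f$, and the identity
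$$(F(g),g)(F(h),h)=\big(\delta F(g,h)-\omega(g,h),\,e\big)\,(F(gh),gh)$$
gives (6.1).

Suppose that $(F',\omega+\delta b,z')$ is another solution, with $b$ bounded. Put $u=F'-F-b$. Then $u|_N$ is bounded and $\delta u=p^*(z'-z)$. In particular $\delta u(n,g)=\delta u(e,g)=u(e)$ for $n\in N$, that is,
$$u(ng)=u(g)+u(n)-u(e).$$
So $u-u(e)$ restricts to a bounded homomorphism on $N$, which must vanish. Hence $u$ descends to $\Gamma$, and $[z']=[z]$. ∎

By uniqueness, $t$ is linear in the pair $(f,\eta)$. Equation (6.1) gives
$$p^*t(f,\eta)=-c_G\eta,\qquad t(f,\eta+p^*\beta)=t(f,\eta)-c_\Gamma\beta.\tag{6.2}$$
Moreover,
$$t(f,\eta)=0\iff f\text{ extends to a quasi-cocycle }F\text{ on }G\text{ with }[\delta F]=\eta.\tag{6.3}$$
For "$\Leftarrow$", take $\omega=\delta F$ and $z=0$. For "$\Rightarrow$", write $z=\delta u$ and replace $F$ by $F-p^*u+u(e)$.

*Proof of Theorem A.* Define
$$\theta(f)=t(f,E[\delta f]).$$
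In (6.1), $\delta F$ is bounded on $N\times G$ and on $G\times N$, and $s^*\delta F-z=s^*\omega$ is bounded. So $\theta(f)$ maps to $\tau_{/b}(f)$. If $f$ is a homomorphism, we may take $\omega=0$, and then $\theta(f)=\tau(f)$.

Thus $\tau_{/b}$ takes its values in the subspace $U^2(\Gamma;V)$ of $H^2_{/b}(\Gamma;V)$. The asserted exact sequence follows from (1.1) and the naturality of the inclusions in (1.2).

Now let $V=\mathbb R$. By Theorem C, the classes restricting to $[\delta f]$ are the classes $\eta=E[\delta f]+p^*\beta$. By (6.2), (6.3) and homogenization, such a class equals $[\delta F]$ for an extension $F\in Q(G)$ of $f$ exactly when $c_\Gamma\beta=\theta(f)$. In that case, Proposition 4.3 and Theorem C give
$$D(F)=2\|\eta\|=2\|[\delta f]\|+2\|\beta\|=D(f)+2\|\beta\|.\qquad∎$$

*Proof of Corollary B.* Theorem A identifies $\mathcal V(G,N)$ with the kernel of $U^2(\Gamma)\to U^2(G)$, which is the first formula. The ordinary five-term sequence gives $\theta(H^1(N)^G)=\ker p^*$. Hence
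$$\mathcal W(G,N)\cong(p^*)^{-1}(\operatorname{Im}c_G)\big/(\operatorname{Im}c_\Gamma+\ker p^*).$$
Applying $p^*$ gives the second formula. Part 1 and the forward implication in part 2 follow. For the converse in part 2, take $G$ free, so that $\mathcal V(G,N)\cong U^2(\Gamma)$. ∎

**Example 6.2.** For $n\ge2$, every $\mathrm{Aut}(F_n)$-invariant homogeneous quasimorphism on $F_n$ extends to $\mathrm{Aut}(F_n)$ with the same defect. Indeed, $H^2(\mathrm{Aut}(F_n))=0$ [20] and $H^1(F_n)^{\mathrm{Aut}(F_n)}=0$, so $H^2(\mathrm{Out}(F_n))=0$. We may therefore take $\beta=0$ in (1.3).

## 7. Proof of Theorem D

Let $f\in Q(N)^G$ and $F\in Q(G)$. Then $F=f$ on $[G,N]$ if and only if $F|_N-f\in H^1(N)^G$. Indeed, invariant homomorphisms vanish on $[G,N]$. Conversely, by (F2), a homogeneous quasimorphism vanishing on commutators is a homomorphism.

Apply (1.3) to $f+h$ for all $h\in H^1(N)^G$, and use $\theta(H^1(N)^G)=\ker p^*$. This gives
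$$\inf\{D(F):F\in Q(G),\ F=f\text{ on }[G,N]\}=D(f)+2\|p^*\theta(f)\|_\Gamma.\tag{7.1}$$
Let $C_0$ be the right side of the formula in Theorem D. By (7.1) and (F3), $C(G,N)\le C_0$.

**The reverse inequality.** We may suppose that $C=C(G,N)$ is finite. Consider
$$\mathcal K=\{F|_{[G,N]}:F\in Q(G),\ D(F)\le C\}\subset\mathbb R^{[G,N]}.$$
This set is convex. It is also compact in the product topology. To see this, choose $S\subset G$ representing a basis of $H_1(G;\mathbb Q)$. Subtracting a homomorphism, we may assume $F|_S=0$. Each $g\in G$ has a positive power that is a product of commutators and elements of $S^{\pm1}$. Hence these normalized $F$ are pointwise bounded. They also form a closed set, so Tychonoff's theorem applies.

Let $f\in Q(N)^G$ have $D(f)=1$. Given $x_1,\dots,x_k\in[G,N]$ and integers $m_1,\dots,m_k$, put $u_n=x_1^{nm_1}\cdots x_k^{nm_k}$. By (F3),
$$\begin{aligned}n\sum_jm_jf(x_j)-k&\le f(u_n)\le2\,\mathrm{scl}_{G,N}(u_n)\le2C\,\mathrm{scl}_G(u_n)\\&=\sup_{F\in\mathcal K}F(u_n)\le n\sup_{F\in\mathcal K}\sum_jm_jF(x_j)+kC.\end{aligned}$$
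Dividing by $n$ and letting $n\to\infty$ gives
$$\sum_jm_jf(x_j)\le\sup_{F\in\mathcal K}\sum_jm_jF(x_j).$$
By scaling and continuity, this holds for all real $m_j$. The Hahn–Banach separation theorem now gives $f|_{[G,N]}\in\mathcal K$. By (7.1), $1+2\|p^*\theta(f)\|_\Gamma\le C$. Since $\theta$ is linear and $p^*\theta(f)=0$ when $D(f)=0$, we conclude that $C_0\le C$.

**Parts 1 and 2.** In both cases $p^*\theta=0$. This is immediate in part 1. In part 2, $\mathcal W=0$ gives $p^*\theta(f)\in p^*(\operatorname{Im}c_\Gamma)=0$. Hence $C(G,N)=1$, and the inequality $\mathrm{scl}_G\le\mathrm{scl}_{G,N}$ always holds.

**Part 3.** Let $a_j,b_j$ be standard generators of $G=\pi_1\Sigma_g$. The pinch map kills $a_j,b_j$ for $j>h$ and has degree one. Since $c_\Gamma$ is onto, Corollary B gives $\mathcal W=0$.

For $k\ge2$, the simplicial volume of $\Sigma_k$ is $4k-4$. By duality, the infimal norm of a bounded lift of $a\in H^2(\Sigma_k)$ is $|\langle a,[\Sigma_k]\rangle|/(4k-4)$ [16]. By (6.2),
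$$\|p^*\theta(f)\|_\Gamma=\frac{|\langle E[\delta f],[\Sigma_g]\rangle|}{4h-4}.$$
If $D(f)\le1$, then $\|E[\delta f]\|\le\frac12$ by Proposition 4.3, so the numerator is at most $2g-2$. Hence $C(G,N)\le1+\frac{g-1}{h-1}$.

For equality, let $\eta\in H^2_b(G)$ be the real bounded Euler class of a Fuchsian action on the circle. We use the following classical facts [15, 16]:

* One has $\|\eta\|=\frac12$ and $|\langle\eta,[\Sigma_g]\rangle|=2g-2$.
* On the one-holed torus subgroup $\langle a_g,b_g\rangle$, the class $\eta$ equals $\pm[\delta\,\mathrm{rot}]$, where $\mathrm{rot}$ is the translation number of a lifted action. Moreover, $|\mathrm{rot}([a_g,b_g])|=1$.

Choose $\beta\in H^2_b(\Gamma)$ with $p^*c_\Gamma\beta=c_G\eta$. Then $\eta-p^*\beta=[\delta F]$ for some $F\in Q(G)$. The restriction $f=F|_N$ lies in $Q(N)^G$ and satisfies $[\delta f]=i^*\eta$.

Since $a_g,b_g\in N$, we get $|f([a_g,b_g])|=1$, so $D(f)\ge1$. On the other hand, $D(f)=2\|i^*\eta\|\le1$. Therefore $D(f)=1$, and $\eta$ is a norm-preserving extension of $[\delta f]$. By Theorem C, $\eta=E[\delta f]$. This $f$ attains the upper bound. ∎

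## 8. The coefficients cannot be arbitrary

**Proposition 8.1.** *For the trivial module $V=c_0$, there are a pair $(G,N)$ and $f\in Q(N;V)^G$ such that $[\delta f]$ does not extend to $H^2_b(G;V)$, and $\tau_{/b}(f)$ does not lift to $H^2(\Gamma;V)$.*

*Proof.* Let $\Lambda=\langle a,b\rangle$ be free of rank two, and choose $\phi\in Q(\Lambda)$ with $\phi([a,b])=1$. Put
$$G=\prod_{\mathbb N}\Lambda,\qquad N=\bigoplus_{\mathbb N}\Lambda,\qquad f(x)=(\phi(x_k))_{k}.$$
Then $f\in Q(N;c_0)^G$. Suppose that $\eta\in H^2_b(G;c_0)$ extends $[\delta f]$.

For $S\subset\mathbb N$, let $\iota_S:\Lambda\to G$ be the diagonal map into the coordinates in $S$. Since $\Lambda$ is free, $\iota_S^*\eta=[\delta u_S]$ for a homogeneous $c_0$-valued quasimorphism $u_S$, unique up to homomorphisms. Put
$$m(S)=u_S([a,b])\in c_0.$$
Applying (F2) in each coordinate gives $\|m(S)\|\le2\|\eta\|$. Also, $m(\{k\})$ is the $k$-th basis vector.

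Every class in $H^2_b(\Lambda\times\Lambda)$ is the sum of the pullbacks of its restrictions to the two factors. Indeed, the difference vanishes on both factors, so it is zero by the exact sequence in Theorem C. For disjoint $S,S'$, apply this in each coordinate to the pullback of $\eta$ under the homomorphism $(x,y)\mapsto\iota_S(x)\iota_{S'}(y)$. Restricting to the diagonal gives
$$m(S\cup S')=m(S)+m(S').$$
So $m$ is a bounded, finitely additive, $c_0$-valued measure on $\mathbb N$. Integration against $m$ is a bounded projection $\ell^\infty\to c_0$. This contradicts Phillips's theorem [22] that no such projection exists.

Finally, suppose that $\tau_{/b}(f)$ lifts to $H^2(\Gamma;c_0)$. By the description of $\tau_{/b}$ in Section 6, there are an extension $F$ of $f$ and a cocycle $z$ on $\Gamma$ such that $\delta F-p^*z$ is bounded. On $N$ this cocycle differs from $\delta f$ by a constant, so its bounded class extends $[\delta f]$. We have just shown that this is impossible. ∎
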